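# Upper Clique Transversal: Σ₂ᵖ-completeness, optimal inapproximability, and strongly chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The upper clique transversal number $\tau^+(G)$ is the maximum size of an inclusion-minimal vertex set that meets every maximal clique of $G$. Milanič and Uno proved that computing it is NP-hard. They left open membership in NP, approximability, the complexity on graphs of bounded mim-width, and the complexity of finding any minimal clique transversal. We answer all four questions.

It is $\Sigma_2^p$-hard to distinguish $\tau^+\le n^{\varepsilon}$ from $\tau^+\ge n^{1-\varepsilon}$, even on weakly chordal graphs of linear mim-width at most two. The same gap is NP-hard on chordal graphs. The decision problem is NP-complete at mim-width one. Finding any minimal clique transversal is NP-hard. We also compute $\tau^+$ in polynomial time on strongly chordal graphs.

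## 1. Introduction

A *clique transversal* of a graph $G$ is a vertex set meeting every maximal clique. We write *MCT* for an inclusion-minimal clique transversal, and $\tau^+(G)$ for the largest size of an MCT. Upper Clique Transversal (UCT) asks, given $G$ and $k$, whether $\tau^+(G)\ge k$. We use $n$ and $m$ for the numbers of vertices and edges of $G$.

### Previous results

Milanič and Uno [MU] proved that UCT is NP-complete on chordal graphs, chordal bipartite graphs, cubic planar bipartite graphs, and line graphs of bipartite graphs. They solved it in linear time on split graphs, proper interval graphs and cographs, and in polynomial time for bounded clique-width.

Jaffke, de Lima and Nikabadi [JLN] gave polynomial algorithms for interval graphs and, more generally, rooted directed path graphs. They also observed NP-hardness on well-partitioned chordal graphs and on graphs of path-independence number two. Parameterized by $k$, UCT is in XP [BGMU] and is W[1]-hard [GHKMU].

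Zang [Za] showed that testing whether a given set is a clique transversal is coNP-complete, even on weakly chordal graphs. Cardinal and Joret [CJ] showed that the *minimum* clique transversal problem is $\Sigma_2^p$-complete.

The current version of [MU] leaves open whether UCT is in NP, both in general and for weakly chordal graphs. It also asks about computing any MCT (Question 1), bounded mim-width (Question 2), and approximability (Question 5).

### New results

**Theorem 1.** UCT is $\Sigma_2^p$-complete. For every fixed $0<\varepsilon<1/2$, it is $\Sigma_2^p$-hard to distinguish
$$\tau^+(G)\ge n^{1-\varepsilon}\qquad\text{from}\qquad \tau^+(G)\le n^{\varepsilon}.$$
Both statements hold for weakly chordal graphs given with a vertex ordering of mim-width at most 2.

Thus UCT is not in NP unless NP = coNP. Unless the polynomial hierarchy collapses, even a polynomial-time algorithm with a SAT oracle cannot approximate $\tau^+$ within $n^{1-\varepsilon}$. The exponent is optimal, since $1\le\tau^+\le n$. The proof does not use the PCP theorem.

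On chordal graphs UCT is in NP. There we strengthen the NP-hardness theorem of [MU] to the same optimal gap.

**Theorem 2.** For every fixed $0<\varepsilon<1/2$, it is NP-hard to distinguish $\tau^+(G)\ge n^{1-\varepsilon}$ from $\tau^+(G)\le n^\varepsilon$ on chordal graphs.

**Theorem 3.** Finding an arbitrary MCT of a given graph is NP-hard, by a reduction that makes a single call. It can be done in polynomial time if and only if P = NP.

The next theorem shows that the width bound in Theorem 1 is best possible unless NP = coNP.

**Theorem 4.** UCT is in NP on graphs of mim-width at most 1. It is NP-complete on complements of interval graphs given with a vertex ordering of mim-width at most 1.

**Theorem 5.** On strongly chordal graphs, an MCT of maximum weight can be found with $O(n(n+m)^2)$ operations, for arbitrary vertex weights.

Strongly chordal graphs properly contain the rooted directed path graphs treated in [JLN], and they have unbounded mim-width [Me]. The proof of Theorem 5 builds on a decomposition from [Ca, BCK], as explained in Section 7.

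## 2. Preliminaries

Graphs are finite, simple and nonempty. A clique transversal $S$ is minimal if and only if each $v\in S$ has a *private clique*: a maximal clique $C$ with $C\cap S=\{v\}$.

A graph is *chordal* if it has no induced cycle of length at least 4. It is *weakly chordal* if neither it nor its complement has an induced cycle of length at least 5.

For $A\subseteq V(G)$, an *induced matching across $A$* of size $t$ consists of vertices $a_1,\dots,a_t\in A$ and $b_1,\dots,b_t\notin A$ such that $a_ib_j$ is an edge exactly when $i=j$. Let $\operatorname{mim}(A)$ be the largest such $t$. The *mim-width of a vertex ordering* is the maximum of $\operatorname{mim}(A)$ over its prefixes $A$.

A *branch decomposition* is a tree of maximum degree at most 3 whose leaves are the vertices of $G$. Its mim-width is the maximum of $\operatorname{mim}$ over the bipartitions of $V(G)$ defined by its edges. Minimizing over branch decompositions gives the *mim-width* of $G$. Minimizing over orderings gives the *linear mim-width*, which is at least the mim-width.

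A clause is a set of literals, and a CNF formula is a set of clauses. We identify a truth assignment with its set of true literals. For a set $P$ of literals, $\overline P$ is the set of their negations.

To *substitute* a graph $F$ for a vertex $z$ of $G$ is to replace $z$ by a copy of $F$ and join every vertex of that copy to all former neighbors of $z$.

**Lemma 6.** Let $G'$ be obtained by substituting $F$ for $z$ in $G$. The MCTs of $G'$ are exactly:

- the MCTs of $G$ that avoid $z$;
- the sets $(S\setminus\{z\})\cup R$, where $S$ is an MCT of $G$ containing $z$ and $R$ is an MCT of $F$.

*Proof.* The maximal cliques of $G'$ are the maximal cliques of $G$ avoiding $z$, and the sets $(C\setminus\{z\})\cup D$, where $C\ni z$ is a maximal clique of $G$ and $D$ is a maximal clique of $F$.

For $T\subseteq V(G')$, let $\pi(T)$ consist of $T\setminus V(F)$, together with $z$ if $T\cap V(F)$ is a clique transversal of $F$. Then $T$ is a clique transversal of $G'$ if and only if $\pi(T)$ is one of $G$.

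If $T$ is an MCT, then $T\cap V(F)$ is empty or an MCT of $F$. Otherwise some vertex could be deleted from $T$ without changing $\pi(T)$.

Now let $T$ be any set such that $T\cap V(F)$ is empty or an MCT of $F$. Deleting one vertex of $T$ deletes exactly one vertex of $\pi(T)$, and every vertex of $\pi(T)$ can be deleted in this way. Hence $T$ is an MCT if and only if $\pi(T)$ is. ∎

## 3. Proof of Theorem 1

UCT is in $\Sigma_2^p$. Guess a set $S$ with $|S|\ge k$ and a private clique for each of its vertices. Then check universally that no vertex set is a maximal clique disjoint from $S$.

For hardness we use the following $\Sigma_2^p$-complete problem [St, Wr]. Given a CNF formula $\varphi$ and a subset $X$ of its variables, is there an assignment of $X$ that does not extend to a satisfying assignment of $\varphi$? Call such an assignment *blocking*.

We first reduce this to deciding whether two specified vertices lie in a common MCT. We then amplify by substitution.

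### 3.1 A normal form

**Lemma 7.** From $(\varphi,X)$ one can compute in polynomial time a CNF formula $\psi$ on variables $X\mathbin{\dot\cup}Y$, with no tautological clause, such that:

1. $\varphi$ and $\psi$ have the same blocking assignments of $X$;
2. $\psi$ contains clauses $P$ and $\overline P$, where $P$ consists of exactly one literal of each variable in $Y$;
3. there are no clauses $c_1,c_2,c_3$ of $\psi$ and literals $\ell_1,\ell_2,\ell_3$ such that $\ell_i\in c_j$ exactly when $i\ne j$.

*Proof.* First replace each $x\in X$ by a new variable $x'$, and add the clauses $\{x,\overline{x'}\}$ and $\{\overline x,x'\}$. Each $X$-literal now occurs in exactly one clause.

Next, for each current clause $c$ and each $\ell\in c$, introduce a variable $u_{c,\ell}$. Replace $c$ by the clauses
$$\{u_{c,\ell}:\ell\in c\}\qquad\text{and}\qquad\{\ell,\overline{u_{c,\ell}}\}\quad(\ell\in c).$$
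Call the resulting clauses *ordinary*. Neither step changes the blocking assignments.

Finally, introduce two further variables $w_1,w_2$, and let $Y$ be the set of all variables outside $X$. Put into $P$ the positive literal of each variable of $Y$ other than the $u_{c,\ell}$. Put $\overline{u_{c,\ell}}$ into $P$ if $\ell\in P$, and put $u_{c,\ell}$ into $P$ otherwise. Then:

(∗) If $\ell$ is a $Y$-literal, then $\ell$ and $\overline{u_{c,\ell}}$ lie in the same one of $P,\overline P$.

Let $\psi$ consist of the ordinary clauses, $P$ and $\overline P$. The last two are satisfied by making $w_1$ true and $w_2$ false, and these variables occur nowhere else. This gives properties 1 and 2.

Suppose property 3 fails. The three clauses are distinct and intersect pairwise. Since $P\cap\overline P=\emptyset$, we may assume that $c_1,c_2$ are ordinary. They share $\ell_3$. Two distinct ordinary clauses intersect only when they have the form $\{\ell,\overline{u_{c,\ell}}\}$ and $\{\ell,\overline{u_{c',\ell}}\}$ for a $Y$-literal $\ell$. Thus $\ell_3$ is a $Y$-literal, and $\ell_2=\overline{u_{c,\ell_3}}$ for some $c$.

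The only ordinary clause containing $\ell_2$ is $c_1$. As $\ell_2\in c_3$, we get $c_3\in\{P,\overline P\}$. By (∗), $\ell_3\in c_3$, a contradiction. ∎

### 3.2 Two specified vertices

Define a graph $B$ whose vertices are the literals over $X\cup Y$ and one vertex $v_c$ for each clause $c\in\psi$.

- Two distinct literals are adjacent unless they are complementary.
- The clause vertices are pairwise nonadjacent.
- The vertex $v_c$ is adjacent to a literal $\ell$ exactly when $\ell\notin c$.

This is the complement of a standard satisfiability gadget; see [TYZ] and compare [Za]. Put $z_1=v_P$ and $z_2=v_{\overline P}$.

A clique of $B$ contains at most one clause vertex. Since no clause is tautological, every maximal clique contains one literal of each variable. The maximal cliques are therefore:

- the satisfying assignments of $\psi$;
- the sets $\beta\cup\{v_c\}$, where $\beta$ is a full assignment with $\beta\cap c=\emptyset$.

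**Lemma 8.** Some MCT of $B$ contains both $z_1$ and $z_2$ if and only if a blocking assignment exists.

*Proof.* Let $\xi$ be blocking, and put $T=\overline\xi\cup\{v_c:c\in\psi\}$. Every satisfying assignment meets $\overline\xi$, so $T$ is a clique transversal. The maximal cliques
$$\xi\cup\overline P\cup\{z_1\}\qquad\text{and}\qquad \xi\cup P\cup\{z_2\}$$
meet $T$ only in $z_1$ and $z_2$, respectively. Hence every MCT contained in $T$ contains both vertices.

Conversely, let $S$ be an MCT containing $z_1$ and $z_2$, with private cliques $\beta_1\cup\{z_1\}$ and $\beta_2\cup\{z_2\}$. Then $\overline P\subseteq\beta_1$ and $P\subseteq\beta_2$, so $S$ contains no $Y$-literal. Also $S$ avoids the restriction $\xi$ of $\beta_1$ to $X$. A satisfying assignment extending $\xi$ would thus be a maximal clique disjoint from $S$. So $\xi$ is blocking. ∎

**Lemma 9.** The graph $B$ is weakly chordal. Every ordering of the form
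$$z_1,\quad\text{all literals},\quad\text{all ordinary clause vertices},\quad z_2$$
has mim-width at most 2.

*Proof.* Suppose $B$ has an induced cycle of length at least 5. The clause vertices are independent, so the cycle contains at least three literals. Any four literals contain a 4-cycle as a subgraph, so it contains exactly three. Any three literals induce a connected graph, so they are consecutive on the cycle. The cycle then has two consecutive clause vertices, a contradiction.

In $\overline B$, the clause vertices form a clique and the literals induce a matching. Deleting a clique from an induced cycle of length at least 5 leaves a connected graph on at least three vertices. Hence $\overline B$ has no such cycle either.

Now suppose that $a_1b_1,a_2b_2,a_3b_3$ is an induced matching across a prefix $A$, with all $a_i\in A$.

Assume first that some $b_i$ is a literal. Then $A$ contains only $z_1$ and literals. If $z_1$ is one of the $a_j$, its partner is a literal, and we choose $i$ with $a_i=z_1$. In either case, the two vertices $a_j$ with $j\ne i$ are literals nonadjacent to the literal $b_i$. This is impossible.

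So every $b_j$ is a clause vertex $v_{c_j}$, and every $a_i$ is therefore a literal. Then $a_i\in c_j$ exactly when $i\ne j$, contrary to Lemma 7. ∎

### 3.3 Amplification

We use a variant of the classical amplification by graph products, in which we substitute only at $z_1$ and $z_2$.

Let $b=|V(B)|$ and $G_0=K_1$. Obtain $G_r$ from $B$ by substituting copies $F_1,F_2$ of $G_{r-1}$ for $z_1,z_2$. The order $n_r$ of $G_r$ satisfies $n_r=2n_{r-1}+b-2$, so
$$2^r\le n_r\le b\,2^r. \tag{1}$$

Apply Lemma 6 twice, together with Lemma 8. If a blocking assignment exists, then $\tau^+(G_r)\ge2\tau^+(G_{r-1})$. Otherwise every MCT meets at most one of $F_1,F_2$, and $\tau^+(G_r)\le\tau^+(G_{r-1})+b-2$. For $r\ge1$ we obtain
$$\tau^+(G_r)\ge2^r\ \text{ for yes-instances},\qquad \tau^+(G_r)\le rb\ \text{ for no-instances}. \tag{2}$$

*Weak chordality.* Cycles of length at least 5 and their complements have no nontrivial modules. After a substitution, an induced copy of such a graph therefore lies inside the substituted graph or uses at most one of its vertices. By induction, $G_r$ is weakly chordal.

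*Width.* In the ordering of Lemma 9, replace $z_1$ and $z_2$ by the inductively constructed orderings of $F_1$ and $F_2$. Let $A$ be a prefix.

- If $A\subseteq V(F_1)$, every vertex outside $F_1$ is adjacent to all or none of $A$. An induced matching across $A$ of size at least 2 thus lies in $F_1$. By induction it has size at most 2.
- The case $V(G_r)\setminus A\subseteq V(F_2)$ is symmetric.
- Otherwise, neither copy is split by the cut. Vertices of one copy have the same neighbors across the cut, so an induced matching uses at most one vertex from each copy. It gives an induced matching of the same size across a prefix of $B$. By Lemma 9 it has size at most 2.

*Parameters.* Put $r=\lceil(2/\varepsilon)\log_2 b\rceil$ and $n=n_r$. By padding $\varphi$ with unused variables, we may assume that $b$ is large enough for $r\le b$ to hold. By (1), $G_r$ has polynomial size and $b\le n^{\varepsilon/2}$.

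By (2), yes-instances give $\tau^+(G_r)\ge n/b\ge n^{1-\varepsilon}$, and no-instances give $\tau^+(G_r)\le b^2\le n^\varepsilon$. This proves Theorem 1. ∎

A larger $r$ gives a stronger bound under the Exponential Time Hypothesis (ETH).

**Corollary 10.** Assuming ETH, for every $\varepsilon>0$ no polynomial-time algorithm approximates $\tau^+$ within a factor $n/(\log_2n)^{3+\varepsilon}$, even on the class in Theorem 1.

*Proof.* Take $X=\emptyset$ and a 3-CNF formula with $q$ clauses and no unused variables. Then $b=O(q)$. Fix $\gamma$ with $3/(3+\varepsilon)<\gamma<1$, and put $r=\lceil b^\gamma\rceil$. Then $n=2^{o(q)}$ and $\log_2 n\ge b^\gamma$. The ratio in (2) is
$$\frac{2^r}{rb}\ge\frac n{b^3}>\frac n{(\log_2n)^{3+\varepsilon}}.$$
The algorithm would therefore decide satisfiability in time $2^{o(q)}$. ETH excludes this by the sparsification lemma [IPZ]. ∎

## 4. Chordal graphs: proof of Theorem 2

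Let $\alpha(F)$ denote the independence number of $F$. We use Zuckerman's theorem [Zu]: for every fixed $0<\delta<1/2$, it is NP-hard to distinguish $\alpha(F)\ge p^{1-\delta}$ from $\alpha(F)\le p^\delta$, where $p=|V(F)|$.

Given $F$ and another graph $J$, define $\Phi(J)$ as follows. Start with a clique on $V(F)$. For each $a\in V(F)$, add a vertex $d_a$ and a copy $J_a$ of $J$. Join $d_a$ to $N_F[a]$, and join every vertex of $J_a$ to $N_F(a)\cup\{d_a\}$. Here $N_F(a)$ and $N_F[a]$ are the open and closed neighborhoods in the original graph $F$.

The maximal cliques of $\Phi(J)$ are:

- $A_a=N_F[a]\cup\{d_a\}$, for $a\in V(F)$;
- $D_{a,C}=N_F(a)\cup\{d_a\}\cup C$, for $a\in V(F)$ and $C$ a maximal clique of $J_a$;
- possibly $V(F)$.

If $J$ is chordal, so is $\Phi(J)$. To obtain a perfect elimination ordering, list each $J_a$ in a perfect elimination ordering, then all $d_a$, then $V(F)$.

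**Lemma 11.** $\alpha(F)\,\tau^+(J)\le\tau^+(\Phi(J))\le\alpha(F)\,\tau^+(J)+2p$.

*Proof.* Let $I$ be a maximum independent set of $F$. For $a\in I$, let $R_a$ be a largest MCT of $J_a$. Put $S=I\cup\bigcup_{a\in I}R_a$.

The set $S$ meets $V(F)$. If $a\notin I$, then $I$ meets $N_F(a)$, so $S$ meets $A_a$ and every $D_{a,C}$. If $a\in I$, then
$$S\cap A_a=\{a\}\qquad\text{and}\qquad S\cap D_{a,C}=R_a\cap C.$$
Thus $S$ is a clique transversal in which every vertex has a private clique. This proves the lower bound.

For the upper bound, let $S$ be any MCT, and put $I=\{a:S\cap V(J_a)\ne\emptyset\}$. Fix $a\in I$. A private clique of a vertex of $S\cap V(J_a)$ has the form $D_{a,C}$. Hence $S$ avoids $N_F(a)\cup\{d_a\}$. It follows that $S\cap V(J_a)$ is an MCT of $J_a$. Since $S$ meets $A_a$, it also follows that $a\in S$.

So $I\subseteq S$, and no vertex of $I$ has an $F$-neighbor in $S$. Therefore $I$ is independent in $F$. Only $2p$ vertices lie outside the copies $J_a$, which gives the upper bound. ∎

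Let $H_0=K_1$ and $H_r=\Phi(H_{r-1})$. These graphs are chordal. Their orders satisfy $|V(H_r)|=p\,|V(H_{r-1})|+2p$. For $p\ge2$, the order $n$ of $H_r$ therefore satisfies $p^r\le n\le5p^r$. Writing $\alpha=\alpha(F)$, Lemma 11 gives, for $r\ge 1$,
$$\alpha^r\le\tau^+(H_r)\le\alpha^r+2p(1+\alpha+\dots+\alpha^{r-1})\le3rp\,\alpha^r.$$

Take $\delta=\varepsilon/2$ and $r=\lceil4/\varepsilon\rceil$. Then $H_r$ has polynomial size. We may assume that $p$ exceeds any constant depending on $\varepsilon$.

- If $\alpha\ge p^{1-\delta}$, then $\tau^+(H_r)\ge(n/5)^{1-\varepsilon/2}\ge n^{1-\varepsilon}$.
- If $\alpha\le p^\delta$, then $\tau^+(H_r)\le p^{2+r\varepsilon/2}\le p^{r\varepsilon}\le n^\varepsilon$.

This proves Theorem 2. ∎

## 5. Finding one minimal transversal: proof of Theorem 3

An MCT can be found with $n$ queries to an NP oracle. Start with $V(G)$, consider each vertex once, and delete it if the remaining set is still a clique transversal. Hence P = NP gives a polynomial algorithm.

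For hardness, we construct a graph in which *every* MCT reveals whether a given CNF formula $\varphi$ is satisfiable. Introduce a new variable $w$, and put
$$\psi=\{c\cup\{w\}:c\in\varphi\}\ \cup\ \{\overline c\cup\{\overline w\}:c\in\varphi\}.$$
If $\beta$ satisfies $\psi$, so does $\overline\beta$. With $w$ false, $\psi$ reduces to $\varphi$. Thus $\psi$ is satisfiable if and only if $\varphi$ is.

Let $L$ be the set of all literals over the variables of $\psi$. Define a graph $H$ on $L\cup(L\times\psi)$ with the following edges.

- Each literal is adjacent to its negation.
- For each $a\in L$, the set $Q_a=\{a\}\cup\{(a,c):c\in\psi\}$ is a clique.
- Each vertex $(a,c)$ is adjacent to every literal in $c$.

The cliques $Q_a$ partition $V(H)$. Every edge between two different cliques $Q_a$ has an endpoint in $L$.

Let $S$ be any MCT of $G=\overline H$. Equivalently, $S$ is a minimal set meeting all maximal independent sets of $H$. We claim that
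$$\psi\text{ is satisfiable}\iff|S\cap L|\ge2. \tag{3}$$

Suppose $\beta$ satisfies $\psi$. Then $\beta$ is independent in $H$. Every other literal is adjacent to its negation in $\beta$, and every $(a,c)$ is adjacent to a literal of $\beta\cap c$. So $\beta$ is a maximal independent set, and the same holds for $\overline\beta$. These are disjoint subsets of $L$, so $|S\cap L|\ge2$.

Now suppose $\psi$ is unsatisfiable. Then every maximal independent set $I$ meets every $Q_a$. Indeed, if $I\cap Q_a=\emptyset$, each vertex $(a,c)$ has a neighbor in $I\cap c$. The consistent set of literals $I\cap L$ would then satisfy every clause.

Assume that $S$ contains two distinct literals $p,q$. By minimality there are maximal independent sets $I,J$ with $I\cap S=\{p\}$ and $J\cap S=\{q\}$. Each has exactly one vertex in every $Q_a$.

Form a set $K$ by choosing one vertex from each $Q_a$: take the vertex of $I\cap Q_a$ if it is not $a$, and otherwise take the vertex of $J\cap Q_a$. Then
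$$K\subseteq I\cup J\qquad\text{and}\qquad K\cap L\subseteq I\cap J.$$
An edge inside $K$ would have an endpoint in $L$, hence in $I\cap J$, and its other endpoint in $I\cup J$. This contradicts the independence of $I$ or of $J$. So $K$ is independent. It is maximal because it meets every $Q_a$.

We have $K\cap S\subseteq\{p,q\}$. But $p\notin J$ and $q\notin I$, so neither literal belongs to $K$. Thus $S$ misses $K$, a contradiction. This proves (3) and Theorem 3. ∎

## 6. Mim-width one: proof of Theorem 4

### Membership in NP

We use the following result [BV, BTV]. Given a branch decomposition of bounded mim-width, a smallest maximal independent set can be found in polynomial time.

The certificate consists of an MCT of size at least $k$ and a branch decomposition of mim-width at most 1. The width can be checked in polynomial time. It suffices to show how to test whether a set $T$ is a clique transversal, since we can apply this test to the claimed MCT and to each set obtained from it by deleting one vertex.

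The bipartite complement of an induced matching of size 2 is again such a matching. Hence the decomposition also has mim-width at most 1 for $\overline G$.

In $\overline G$, substitute an independent set of $n+1$ vertices for each vertex of $T$. In the decomposition, replace each corresponding leaf by a binary tree on the new vertices. The width remains at most 1.

A maximal independent set of the new graph contains all or none of each substituted set. So one of size at most $n$ exists if and only if some maximal clique of $G$ avoids $T$. The cited algorithm decides this.

### Hardness

We reduce from Max Cut [GJS] by way of directed cuts in acyclic digraphs, whose maximization is known to be hard [LKM]. The instance is a graph $F$ on $\{1,\dots,p\}$ and an integer $k$. The question is whether some $U\subseteq V(F)$ has $\operatorname{cut}_F(U)\ge k$, where $\operatorname{cut}_F(U)$ counts the edges with exactly one endpoint in $U$.

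Put $s=0$, $t=p+1$ and $M=p+2$. Build an acyclic multidigraph $D$ on $\{0,\dots,p+1\}$ with the following arcs:

1. one arc $(i,i+1)$ for each $0\le i\le p$;
2. arcs $(s,i)$ and $(i,t)$ for each $1\le i\le p$;
3. for each edge $ij$ of $F$ with $i<j$, a further $M$ copies of $(s,i)$, $M$ copies of $(j,t)$, and $2M$ copies of $(i,j)$.

View each arc $(i,j)$ as an open real interval. Let $G$ have the arcs as vertices, two being adjacent when their intervals are disjoint. Then $G$ is the complement of an interval graph.

Order the intervals by left endpoint. An interval in a prefix is adjacent to one outside the prefix exactly when its right endpoint is at most the other's left endpoint. Neighborhoods across the cut are thus nested, so the ordering has mim-width at most 1.

All unit intervals $(i,i+1)$ are present. Hence a family of disjoint intervals is maximal exactly when it covers all of them. So the maximal cliques of $G$ are the arc sets of the directed $s$–$t$ paths of $D$.

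For $U\subseteq V(F)$, let $\partial U$ be the set of arcs leaving $U\cup\{s\}$. We claim that these sets are exactly the MCTs of $G$.

- Each $\partial U$ meets every $s$–$t$ path. An arc $(i,j)\in\partial U$ is its only arc on the path $s,i,j,t$, with repeated endpoints omitted. So $\partial U$ is an MCT.
- If $S$ meets every $s$–$t$ path, let $U$ be the set of vertices of $F$ reachable from $s$ in $D-S$. Then $\partial U\subseteq S$.

For an edge $ij$ of $F$, the arcs of type 3 contribute $2M$ to $|\partial U|$ if $U$ separates $i$ and $j$, and $M$ otherwise. The arcs of type 2 contribute $p$ in total. Those of type 1 contribute fewer than $M$. Thus
$$|\partial U|=p+M\bigl(|E(F)|+\operatorname{cut}_F(U)\bigr)+\rho(U),\qquad0\le\rho(U)<M.$$
Consequently $\tau^+(G)\ge p+M(|E(F)|+k)$ if and only if $F$ has a cut with at least $k$ edges. This proves Theorem 4. ∎

## 7. Strongly chordal graphs: proof of Theorem 5

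Let $(V,\mathcal E)$ be a hypergraph with linear orders on $V$ and $\mathcal E$. The orders are *Γ-free* if
$$x<x',\quad e<e',\quad x,x'\in e,\quad x\in e'\qquad\Longrightarrow\qquad x'\in e'. \tag{Γ}$$

A graph is strongly chordal if and only if its hypergraph of maximal cliques admits Γ-free orders [Fa, Lu]. They can be found by doubly lexical ordering in time $O(Z\log Z)$, where $Z=|V|+|\mathcal E|+\sum_{e\in\mathcal E}|e|$ [Lu, PT].

Strongly chordal graphs are chordal. They thus have at most $n$ maximal cliques, of total size $O(n+m)$, and these can be listed in linear time (see [MU]). Theorem 5 therefore follows from the next statement.

**Proposition 12.** Given a hypergraph with Γ-free orders and vertex weights $w$, a maximum-weight minimal transversal can be found with $O((|\mathcal E|+1)Z^2)$ operations.

Our subproblems are essentially those in Capelli's decomposition of β-acyclic hypergraphs [Ca]. Bergougnoux, Capelli and Kanté [BCK] used that decomposition to *count* minimal transversals, through a recurrence involving subtraction. We instead branch on a private hyperedge, which gives a recurrence suitable for weighted optimization. The proof below is self-contained.

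We work in the incidence graph. Its *nodes* are $V\cup\mathcal E$, with $x$ adjacent to $e$ when $x\in e$, and $N(\cdot)$ denotes neighborhoods in this graph.

Call a set $K$ of nodes *closed* if the following holds: whenever $v\in K$ has neighbors $u'<u$ with $u\in K$, also $u'\in K$. The set of all nodes is closed. Every connected component of a closed set is closed.

**Lemma 13.** There are at most $Z$ connected closed sets with at least two nodes.

*Proof.* In an induced path $u_0u_1u_2u_3$, we cannot have both $u_0>u_2$ and $u_3>u_1$, since (Γ) would give the chord $u_0u_3$. So in any induced path $u_0u_1u_2\dots$, the inequality $u_0>u_2$ implies $u_i>u_{i+2}$ for all $i$.

Let $K$ be connected and closed, with largest vertex $x$ and largest hyperedge $e$. Let $W$ be the component containing $K$ in the subgraph induced by all vertices $\le x$ and all hyperedges $\le e$. Every induced path in $W$ starting at $u_0=x$ satisfies $u_i>u_{i+2}$ for all $i$.

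A shortest path in $W$ from $x$ to $e$ has odd length $h$. If $h\ge3$, then $u_{h-2}>e$, which is impossible. So $x\in e$.

Now take any induced path in $W$ starting at $u_0=x$. We have $u_1\in K$, because $u_1\le e$ and both are neighbors of $x$. If $u_i,u_{i+1}\in K$, closedness and $u_{i+2}<u_i$ give $u_{i+2}\in K$. Hence $K=W$.

So $K$ is determined by the incident pair $(x,e)$, and there are at most $Z$ such pairs. ∎

**Lemma 14.** Let $K$ be closed, with largest vertex $x$. Then $K\setminus\{x\}$ is closed. For every hyperedge $f\in K$ containing $x$, the set
$$K_f=K\setminus\bigl(N(x)\cup N(f)\bigr)$$
is also closed.

*Proof.* The first assertion holds because $x$ is the largest vertex of $K$. For the second, note that $x,f\notin K_f$. We check the two sides of the incidence graph.

Let $y\in K_f$ be a vertex, and let $g'<g$ be hyperedges containing $y$, with $g\in K_f$. Then $g'\in K$ and $y<x$. If $x\in g'$, then (Γ) gives $x\in g$, contrary to $g\in K_f$. So $g'\in K_f$.

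Let $g\in K_f$ be a hyperedge, and let $y'<y$ be vertices of $g$, with $y\in K_f$. Then $y'\in K$, $y'<x$ and $g\ne f$. Suppose $y'\in f$.

- If $f<g$, then (Γ) applied to $y'<x$ gives $x\in g$, contrary to $g\in K_f$.
- If $g<f$, then (Γ) applied to $y'<y$ gives $y\in f$, contrary to $y\in K_f$.

So $y'\notin f$, and $y'\in K_f$. ∎

*Proof of Proposition 12.* A *solution* for a node set $K$ is a subset of $K\cap V$ that is minimal subject to meeting every hyperedge in $K\cap\mathcal E$. Let $\operatorname{opt}(K)$ be the maximum weight of a solution, or $-\infty$ if there is none.

The function $\operatorname{opt}$ is additive over connected components. It equals $0$ on the empty set and on a single vertex. It equals $-\infty$ on a single hyperedge.

Let $K$ be connected and closed with at least two nodes, and let $x$ be its largest vertex. We claim that
$$\operatorname{opt}(K)=\max\Bigl\{\operatorname{opt}(K\setminus\{x\}),\ \ w(x)+\max_{f\in K\cap N(x)}\operatorname{opt}(K_f)\Bigr\}. \tag{4}$$

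The solutions for $K$ that avoid $x$ are exactly the solutions for $K\setminus\{x\}$.

Suppose a solution $S$ contains $x$. By minimality, some hyperedge $f\in K$ satisfies $f\cap S=\{x\}$. Then $S\setminus\{x\}$ lies in $K_f$ and meets every hyperedge of $K_f$. The private hyperedges of its vertices avoid $x$, so they belong to $K_f$. Thus $S\setminus\{x\}$ is a solution for $K_f$.

Conversely, let $S'$ be a solution for $K_f$. Then $S'\cup\{x\}$ meets every hyperedge of $K$. The hyperedge $f$ is private for $x$. The private hyperedges of the vertices of $S'$ remain private, since they avoid $x$. This proves (4).

Start from the components of the whole incidence graph. Apply (4) recursively, split each resulting set into components, and store the value of each component under its incident pair $(x,e)$ from Lemma 13. Every recursive call is on a smaller set, and by Lemma 14 all these sets are closed.

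By Lemma 13, recurrence (4) is evaluated at most $Z$ times. Each evaluation has at most $|\mathcal E|+1$ branches. Each branch takes $O(Z)$ operations to find its components and look up their values. The total is $O((|\mathcal E|+1)Z^2)$. Recording the maximizing choices gives an optimal solution. This proves Proposition 12 and Theorem 5. ∎
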